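# MAT-GCV: Exact Risk and Generalized Cross-Validation for Arbitrarily Correlated Gaussian Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** When samples are independent, high-dimensional regularized regression has an exact theory of out-of-sample risk and consistent methods of cross-validation. When they are dependent, the available theory needs a special structure, such as right-rotational invariance or a covariance built from products of sample and feature factors. We remove this requirement for Gaussian and conditionally Gaussian data. The entries of the design may have any joint covariance of bounded operator norm. For every smooth convex loss and every strongly convex penalty, we prove that the law of the estimator is close in Wasserstein distance to the unique law solving a deterministic system of matrix equations. This is a nonlinear version of the matrix Dyson equation, and it yields a counterpart of the convex Gaussian min–max theorem for general covariances. For squared loss we then introduce MAT-GCV, which estimates the risk from a single fit when both the sample and the feature dependence are unknown. For stationary data it has no tuning parameter and has error $O(\log n/\sqrt n)$. We also prove that without some information on the pattern of dependence, no consistent estimate exists.

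## 1 INTRODUCTION

Two questions guide the study of regularized estimators in proportional dimension: what is their out-of-sample risk, and can it be read off from the training data? For independent Gaussian samples both have general answers. The convex Gaussian min–max theorem (CGMT) describes the estimator (Thrampoulidis et al., 2015; Celentano et al., 2023). Generalized cross-validation (GCV) estimates its risk (Golub et al., 1979; Patil et al., 2021; Bellec, 2023).

Time series, panels and spatial data fall outside this theory. Luo, Li and Sur (2025) showed that GCV is biased for ridge regression on right-rotationally invariant designs, and corrected it with ROTI-GCV. They singled out general sample dependence as the central challenge, and listed other penalties, feature covariance and misspecification as open directions. Li and Sur (2023) treat separable convex penalties on the same designs. Atanasov et al. (2024) analyze ridge regression when the covariance is a single Kronecker product. Their corrected GCV needs the noise to have the same correlations as the covariates. Bigot et al. (2024) and Bao et al. (2023) allow independent entries with unequal variances, and Lahiry and Tieplova (2026) study time-series regression models.

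The closest general results extend the CGMT to independent blocks of rows (Akhtiamov et al., 2024) and to sums of Kronecker products of positive semidefinite matrices (Esmaili Mallory et al., 2025). Every such covariance satisfies $\mathrm{Cov}(X_{ij},X_{i'j'})=\mathrm{Cov}(X_{ij'},X_{i'j})$. For a stationary series this means time reversibility, so even a vector autoregression in which one feature leads another is excluded. General covariances are understood for resolvents, through the matrix Dyson equation (Helton et al., 2007; Ajanki et al., 2019; Bandeira et al., 2023). To our knowledge there is no such theory for convex estimators.

We develop one here. Theorem 1 describes the estimator under an arbitrary covariance, with a finite-sample error bound. Theorem 2 shows that GCV is repaired by replacing its scalar denominator with a matrix fitted to the smoother. Theorem 3 shows that some prior information on the dependence is necessary for this second task.

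The proofs rest on two ideas. First, conditioning on the estimator moves the whole design by only $O(1)$ in Frobenius norm, whatever the covariance. This makes linear random matrix arguments available for nonsmooth problems. Second, any two approximate solutions of the limiting equations can be coupled so that the random and reaction terms cancel exactly. This replaces the Gaussian comparison inequality behind the CGMT.

## 2 PRELIMINARIES AND SETUP

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. A square matrix $K$ is *monotone* if $K+K^\top\succeq0$. One parameter $L\ge2$ bounds all constants in the assumptions. The notation $a\lesssim b$ means $a\le L^Cb$ for an absolute constant $C$, so $L$ may grow as a small power of $n$.

### 2.1 Correlated Gaussian designs

**Definition 1.** A random matrix $G$ with $n$ rows is *$L$-bounded Gaussian* if its entries are centered and jointly Gaussian, and $\mathrm{Var}\langle G,B\rangle\le(L/n)\|B\|_F^2$ for every fixed matrix $B$.

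No other condition is placed on the covariance. Examples include the following.

*(i) Stationary series.* The rows of $\sqrt nG$ form a stationary Gaussian process with bounded spectral density matrix. Features may have different time scales and may lead or lag one another.

*(ii) Heterogeneous clusters.* Clusters of rows are independent, and each has its own bounded covariance across all its entries.

*(iii) Repeated entries.* Each entry of a bounded Gaussian matrix is reused a bounded number of times, as with lagged regressors or multi-output regression.

*(iv) Conditionally Gaussian data.* Our results can be applied given latent variables. Multiplying row $i$ by an independent random scale $s_i$ multiplies $L$ by at most $\max_is_i^2$. This covers log-normal volatility and multivariate $t$ rows with sufficiently many degrees of freedom. A product of Gaussian matrices is Gaussian given all factors but one.

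### 2.2 Problem Setup

We study
$$\hat\beta=\arg\min_{b\in\mathbb R^p}\ \{\ell(Xb)+H(b)\},\qquad \hat u=\nabla\ell(X\hat\beta),\tag{1}$$
under these assumptions.

- **A1.** $p\le Ln$.
- **A2.** $X=X_0+G\in\mathbb R^{n\times p}$, where $X_0$ is deterministic and $G$ is $L$-bounded Gaussian.
- **A3.** $\ell:\mathbb R^n\to\mathbb R$ is convex with $L$-Lipschitz gradient.
- **A4.** $H:\mathbb R^p\to\mathbb R\cup\{\infty\}$ is closed, proper and $L^{-1}$-strongly convex.
- **A5.** If $X$ is replaced by $X_0$, both vectors in (1) have norm at most $L\sqrt n$.

Neither $\ell$ nor $H$ has to be separable, and $H$ may be nonsmooth. The norm of $X_0$ is unrestricted, so spikes and common factors can be placed there.

**Remark 1.** The responses are part of $\ell$. Suppose they are generated from linear functions of $X$ and independent noise, as in a generalized linear model. Conditioning on these variables changes $X_0$ and decreases the covariance, so A2 is preserved.

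It is convenient to write (1) as a fixed-point equation in dimension $N=n+p$. For $x=(x_1,x_2)\in\mathbb R^p\times\mathbb R^n$, define $T(x)=(b,u)$ by
$$b=\arg\min_{b'}\{\ell(X_0b'-x_2)+H(b')+\langle x_1,b'\rangle\},\qquad u=\nabla\ell(X_0b-x_2).$$
The optimality conditions for $\hat z=(\hat\beta,\hat u)$ become
$$\hat z=T(W\hat z),\qquad W=\begin{pmatrix}0&G^\top\\-G&0\end{pmatrix}.\tag{2}$$
We have $-x_1\in\partial H(b)+X_0^\top u$ and $-x_2\in\partial\ell^*(u)-X_0b$. Strong convexity of $H$ and of the conjugate $\ell^*$ therefore gives
$$\langle T(x)-T(x'),\,x-x'\rangle\le-L^{-1}|T(x)-T(x')|^2.\tag{3}$$

## 3 EXACT RISK UNDER GENERAL DEPENDENCE

The covariance enters the limit through the linear map $\mathcal S(M)=\mathbb E[WMW^\top]$. The *limiting equations*, for a positive semidefinite matrix $Q$ and a monotone matrix $A$, are
$$\begin{gathered}\xi\sim\mathsf N(0,\mathcal S(Q)),\qquad x_*=\xi+\mathcal S(A)z_*,\qquad z_*=T(x_*),\\ Q=\mathbb E[z_*z_*^\top],\qquad A\,\mathcal S(Q)=-\mathbb E[z_*\xi^\top].\end{gathered}\tag{4}$$
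The first line determines $z_*$ as a Lipschitz function of $\xi$ (Lemma 2). When $\mathcal S(Q)$ is invertible, the last equation says that $A=-\mathbb E\,\nabla_\xi z_*$. Thus the product $W\hat z$ is replaced by a Gaussian field and a deterministic linear reaction.

**Theorem 1.** *Let $T:\mathbb R^N\to\mathbb R^N$ be any map satisfying (3) and $|T(0)|\le L\sqrt N$. Let $W$ be any antisymmetric $L$-bounded Gaussian $N\times N$ matrix, and let $\hat z$ be the unique solution of $\hat z=T(W\hat z)$.*

*(a) The equations (4) have a solution, and all solutions give the same law of $(z_*,x_*)$.*

*(b) There is a coupling under which*
$$\frac1N\,\mathbb E\left[|\hat z-z_*|^2+|W\hat z-x_*|^2\right]\lesssim N^{-1/4}.$$

*In particular, both conclusions hold for (2) under A1–A5.*

**Remark 2.** By Gaussian concentration for $z_*$, every 1-Lipschitz function of $\hat z/\sqrt N$ is within $\lesssim N^{-1/8}$, in mean, of the deterministic value given by (4). This covers the estimation error and the out-of-sample risk for Lipschitz test losses. For affine $T(x)=c-Jx$ with $\mathcal S(Q)$ invertible, the equation for $A$ reads $A=J(I+\mathcal S(A)J)^{-1}$. This is the matrix Dyson equation.

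For optimal values, strong convexity is not needed.

**Corollary 1 (min–max theorem).** *Let $G\in\mathbb R^{n\times p}$ be $L$-bounded Gaussian, with $p\le Ln$. Let $\mathcal B\subset\mathbb R^p$ and $\mathcal U\subset\mathbb R^n$ be compact convex subsets of the centered balls of radius $L\sqrt n$. Let $\psi$ be convex–concave and $L\sqrt n$-Lipschitz on $\mathcal B\times\mathcal U$. For a small absolute constant $c>0$, let $T(x)$ be the saddle point of*
$$\psi(b,u)+\tfrac12n^{-c}(|b|^2-|u|^2)+\langle x_1,b\rangle-\langle x_2,u\rangle,$$
*and let $z_*=(b_*,u_*)$ solve (4). Then*
$$\frac1n\,\mathbb E\left|\min_{b\in\mathcal B}\max_{u\in\mathcal U}\{u^\top Gb+\psi(b,u)\}-\mathbb E\big[\psi(z_*)+\langle b_*,x_{*,1}\rangle\big]\right|\lesssim n^{-c}.$$

### 3.1 Squared loss

From now on $\hat\beta$ minimizes $\frac12|y-Xb|^2+H(b)$. We keep A1 and A4, and replace the other assumptions with the following.

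- **A6.** $Z=[X,\,-y/\sqrt n]$ is $L$-bounded Gaussian, and the minimizer of $H$ has norm at most $L\sqrt n$.

No common linear model is assumed across samples. The noise may be correlated, the coefficients may drift, and $y_i$ may depend on other rows of $X$. Following Luo, Li and Sur (2025), we test on a second, independent population of mutually dependent samples. For an independent copy $(\tilde X,\tilde y)$ of the data, let
$$\mathsf{Risk}=\frac1n\,\mathbb E\big[\,|\tilde y-\tilde X\hat\beta|^2\ \big|\ X,y\big].$$
Write $b^+=(b,\sqrt n)$, $\mathcal S_{\rm r}(A)=\mathbb E[ZAZ^\top]$ and $\mathcal S_{\rm c}(B)=\mathbb E[Z^\top BZ]$.

**Corollary 2.** *Under A1, A4 and A6, there are positive semidefinite matrices $A,B,\Gamma$ such that*
$$\begin{gathered}b_*=\arg\min_b\big\{H(b)+\tfrac12\langle b^+,\mathcal S_{\rm c}(B)b^+\rangle+\langle\xi,b^+\rangle\big\},\qquad\xi\sim\mathsf N(0,\mathcal S_{\rm c}(B\Gamma B)),\\ A\,\mathrm{Cov}(\xi)=-\mathbb E[b_*^+\xi^\top],\qquad B=(I+\mathcal S_{\rm r}(A))^{-1},\qquad\Gamma=\mathcal S_{\rm r}(\mathbb E[b_*^+b_*^{+\top}]).\end{gathered}$$
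*For every such solution,*
$$\mathbb E\left|\mathsf{Risk}-\frac{\mathrm{Tr}\,\Gamma}n\right|+\mathbb E\left|\frac{|y-X\hat\beta|^2}n-\frac{\mathrm{Tr}(B\Gamma B)}n\right|\lesssim n^{-1/8}.$$

## 4 GENERALIZED CROSS-VALIDATION

Let $V=I-\partial(X\hat\beta)/\partial y$. For ridge regression this is the identity minus the smoother matrix. For the elastic net it is the same expression computed on the active columns. Classical GCV divides the training error by $(\mathrm{Tr}\,V/n)^2$.

Corollary 2 shows why this can fail. The residuals behave like test errors multiplied by the matrix $B$, and under dependence $B$ need not be a multiple of the identity.

### 4.1 A matrix-valued GCV

We estimate $B^{-1}$ within a linear space $\mathcal K$ of symmetric $n\times n$ matrices that describes the pattern of dependence.

> **Algorithm 1: MAT-GCV**
>
> **Input:** $X$, $y$, a penalty $H$, and a space $\mathcal K$ containing $I$.
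>
> 1. Compute $\hat\beta$ and $V$.
> 2. Set $\hat M=\arg\min_{M\in\mathcal K}\{\frac12\mathrm{Tr}(MVM)-\mathrm{Tr}\,M\}$.
> 3. **Return** $\mathsf{MAT\text{-}GCV}=\frac1n|\hat M(y-X\hat\beta)|^2$.

Step 2 is a linear system. It is the score-matching estimator of Forbes and Lauritzen (2015), with $V$ in the role of a sample covariance. If $\mathcal K$ consists of the multiples of $I$, the output is GCV. If it consists of the diagonal matrices, the output is approximate leave-one-out cross-validation (Rahnama Rad and Maleki, 2020), which for ridge is exactly LOOCV.

We add two assumptions.

- **A7.** The joint covariance of the entries of $Z$ is nonsingular.
- **A8.** For every unit vector $a\in\mathbb R^p$, the matrix $n\,\mathrm{Cov}(Xa)$ is within $\varepsilon\ge0$ of $\mathcal K$ in operator norm.

Assumption A7 ensures that $V$ exists almost surely. No quantitative lower bound is used, so singular designs such as autoregressions can be handled by adding arbitrarily small independent noise to the data. Assumption A8 places no condition on $y$.

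Let $\mathsf P$ be the orthogonal projection onto $\mathcal K$, and define
$$D=\dim\mathcal K,\qquad w=\mathbb E\sup_{M\in\mathcal K,\ \|M\|_F\le1}|M\gamma|^2,\qquad\gamma\sim\mathsf N(0,I_n).$$

**Theorem 2.** *Under A1, A4 and A6–A8,*
$$\mathbb E\min\{1,\,|\mathsf{MAT\text{-}GCV}-\mathsf{Risk}|\}\lesssim\sqrt{\frac{w\,(1+D/n)}n}+\varepsilon\sqrt w.$$
*If $\varepsilon=0$ and $\mathcal K$ is closed under squaring, then $\hat M=\mathsf P(V)^{-1}$ and the bound improves to $\sqrt{w/n}$.*

The following cases all have $\varepsilon=0$ (see Appendix B).

| Rows of $X$ | $\mathcal K$ | Error bound |
|---|---|---|
| i.i.d. | multiples of $I$ | $n^{-1/2}$ |
| independent clusters of size at most $m$ | block diagonal | $\sqrt{(m+\log n)/n}$ |
| stationary | symmetric Toeplitz | $\log n/\sqrt n$ |
| dependency graph of degree at most $\Delta$ | supported on the graph and the diagonal | $(1+\Delta)\sqrt{\log n/n}$ |

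**Remark 3.** In the stationary case there is no block length to choose, unlike in block cross-validation (Burman et al., 1994), and no mixing rate is assumed. The noise correlations may also differ from those of the covariates. That is the setting in which Atanasov et al. (2024) found an obstruction to scalar corrections.

**Remark 4.** Heavy tails and dependence can be combined. Take stationary rows whose autocovariances decay geometrically in operator norm, and multiply them by unobserved log-normal volatilities. Banded matrices of bandwidth $\log^2n$ then give error $n^{-1/2+o(1)}$ for the risk given the volatilities.

**Remark 5.** Suppose that $H=\lambda H_0$ with $\lambda$ in a compact interval of $(0,\infty)$, that $L$ is fixed, and that the bound $r_n$ of Theorem 2 tends to zero. Minimizing MAT-GCV over a uniform grid of $\lceil r_n^{-1/2}\rceil$ values attains the smallest risk on the interval, up to $O_P(r_n^{1/2})$. See Appendix B.

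### 4.2 Some structure is necessary

**Theorem 3.** *Fix $c\in(0,1]$ and let $p=n$. Let $\mathcal K$ consist of the symmetric matrices that are diagonal outside the leading block of size $\lceil cn\rceil$. There are constants $L,\lambda,a>0$ such that, for $H(b)=\frac\lambda2|b|^2$, every estimator $\hat{\mathsf R}(X,y)$ satisfies*
$$\sup\ \mathbb P\big(|\hat{\mathsf R}-\mathsf{Risk}|\ge a\big)\ge\tfrac12-o(1).$$
*The supremum is over the laws satisfying A6–A8 with $\varepsilon=0$.*

For clustered data in this class, Theorems 2 and 3 give a dichotomy: the risk can be estimated consistently, uniformly over the class, if and only if the largest cluster has size $o(n)$. The construction for $c=1$ also shows that no extension of ROTI-GCV can handle designs $Q^\top DO\Sigma^{1/2}$, in the notation of Luo, Li and Sur (2025), when both $D$ and $\Sigma$ are unknown and only training data are available.

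## 5 DISCUSSION AND CONCLUSION

**Takeaways:** The exact theory of convex estimation with Gaussian data does not need independent samples or a factorized covariance. For general dependence its scalar parameters become matrices, and the covariance acts only through $\mathcal S$. The same change explains how to cross-validate. The degrees-of-freedom correction becomes a matrix with the same pattern as the sample dependence, and this matrix can be learned from the smoother. GCV and LOOCV are its scalar and diagonal cases.

**Limitations:** The data must be Gaussian given latent variables, so not every right-rotationally invariant design is covered. The polynomial dependence on $L$ leaves out very heavy tails, such as $t_3$ rows. Statements about the estimator itself require strong convexity, although its modulus may decay as a small power of $n$. We do not expect the exponent in Theorem 1 to be optimal. Theorem 2 is restricted to squared loss, and we have not run numerical experiments.

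# Appendix

## A Deferred Proofs

### A.1 Useful Results

Write $W=W(g)=\sum_kg_kW_k$, where $g$ is standard Gaussian and the $W_k$ are deterministic and antisymmetric. Then $\mathcal S(M)=\sum_kW_kMW_k^\top$. For a random vector or matrix, $\|\cdot\|_2$ is the root mean square of its Euclidean or Frobenius norm. The quadratic Wasserstein distance is $\mathsf W_2$.

We use the following standard facts. In (G1) and (G2) the maps are locally Lipschitz, with derivatives of polynomial growth.

- **(G1)** Poincaré's inequality states that $\mathbb E|f(g)-\mathbb Ef|^2\le\mathbb E\|\nabla f\|_F^2$. For any seminorm $\rho$ and an independent copy $g''$ of $g$, also $\mathbb E\rho(f-\mathbb Ef)^2\le\frac{\pi^2}4\mathbb E\rho(\nabla f(g)g'')^2$ (Pisier, 1986).
- **(G2)** For a vector field $U$, $\mathbb E(\langle g,U\rangle-\operatorname{div}U)^2\le\mathbb E|U|^2+\mathbb E\|\nabla U\|_F^2$ (Bellec and Zhang, 2021).
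- **(G3)** If $\nu$ has density proportional to $e^f$ with respect to a Gaussian law $\nu_0$ of covariance $\preceq I$, then $\mathsf W_2(\nu,\nu_0)^2\le\int|\nabla f|^2d\nu$. This combines Talagrand's inequality with the logarithmic Sobolev inequality.
- **(G4)** If $\nu$ has a finite second moment, then $\mathsf W_2(\nu,\mathsf N(0,I))\le\int_0^\infty I_t^{1/2}dt$. Here $I_t$ is the Fisher information, relative to $\mathsf N(0,I)$, of the Ornstein–Uhlenbeck evolution of $\nu$ (Otto and Villani, 2000).

**Lemma 1.** *(a) $\sum_k\langle W_k,B\rangle^2\le\frac LN\|B\|_F^2$, $\ \|W(a)\|_F^2\le\frac LN|a|^2$, and $\mathcal S(zz^\top)\preceq\frac LN|z|^2I$.*

*(b) $\|\mathcal S(M)\|\le L\|M\|$, and $|\sum_kW_ka_k|^2\le L\sum_k|a_k|^2$ for vectors $a_k$. The map $\mathcal S$ preserves monotone matrices, and $\mathrm{Tr}(\mathcal S(A)C)=\mathrm{Tr}(A\,\mathcal S(C))$.*

*(c) The tensor $(\mathbb EW_{ia}W_{jb})$ has Euclidean norm at most $L$. Its contraction with a vector $z$ in any one index has norm at most $L|z|/\sqrt N$. In particular, the linear maps $\mathcal S$ and $\mathcal L_z:M\mapsto\mathcal S(M)z$ have Hilbert–Schmidt norms at most $L$ and $L|z|/\sqrt N$.*

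*Proof.* Part (a) follows from Definition 1 and duality. Summing its last bound over a basis gives $\mathcal S(I)\preceq LI$. Hence the block row $[W_1,W_2,\dots]$ has norm at most $\sqrt L$, which gives the bounds in (b). The other two claims follow from the formula for $\mathcal S$ and antisymmetry.

The tensor in (c) is an $N^2\times N^2$ matrix of operator norm at most $L/N$. For the contraction,
$$\sum_{i,a}\mathrm{Cov}(W_{ia},(Wz)_j)^2\le\tfrac LN\mathrm{Var}\,(Wz)_j\le\big(\tfrac LN\big)^2|z|^2.$$
Sum over $j$. By antisymmetry, all four indices play the same role. ∎

We combine (c) with the following observation. If $\mathcal L$ is a fixed linear map and $Y$ is a random matrix with $\mathbb E\langle B,Y\rangle^2\le s^2\|B\|_F^2$ for all $B$, then
$$\|\mathcal LY\|_2\le s\,\|\mathcal L\|_{\rm HS}.\tag{5}$$

**Lemma 2.** *Let $T$ satisfy (3) and let $K,K'$ be monotone. The equation $z=T(\eta+Kz)$ has a unique solution $z=T_K(\eta)$. The map $T_K$ also satisfies (3), so it is $L$-Lipschitz, and $z$ is locally Lipschitz in $(K,\eta)$.*

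*Let $J=-\nabla T(x)$ at a point of differentiability. Then $\det(I+KJ)>0$, the matrix $R_J(K)=J(I+KJ)^{-1}$ is monotone with norm at most $L$, and*
$$R_J(K)-R_J(K')=-R_J(K)(K-K')R_J(K').\tag{6}$$
*If $x=\eta+Kz$, then $dz=-R_J(K)(d\eta+dK\,z)$.*

*Proof.* The operator $F(z)=\{-x:T(x)=z\}$ is the inverse of a continuous monotone map, so it is maximal monotone. It is strongly monotone by (3). The same holds for $F+K$, so $-\eta\in F(z)+Kz$ has a unique solution by Minty's theorem, and $T_K$ satisfies (3). The dependence on $K$ is controlled by $T_{K'}(\eta)=T_K(\eta+(K'-K)T_{K'}(\eta))$.

Differentiating (3) gives $\langle Ja,(I+KJ)a\rangle\ge L^{-1}|Ja|^2$. Hence $I+KJ$ is invertible and $\langle R_J(K)a,a\rangle\ge L^{-1}|R_J(K)a|^2$. The determinant is positive by continuity along $tK$, $0\le t\le1$. Identity (6) is algebra, and the last formula follows by differentiating the equation. ∎

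**A convention.** Below, $W'$ is a copy of $W$ and $\zeta$ is a standard Gaussian vector in $\mathbb R^N$. Put $\Lambda=1+\|W\|+\|W'\|+|\zeta|/\sqrt N$. A net argument gives $\mathbb P(\Lambda>Ct\sqrt L)\le e^{-Nt^2}$ for $t\ge1$. So if $U\ge0$ and $\|U\|_2\lesssim N^C$, then for each fixed $k$,
$$\mathbb E[\Lambda^kU]\lesssim\mathbb EU+N^{-10}.$$
We use this without comment to remove powers of $\Lambda$.

### A.2 Decoupling the design from the estimator

For $z\in\mathbb R^N$ let $E_z=\{(\langle a,W_kz\rangle)_k:a\in\mathbb R^N\}$. This space has dimension at most $N$, and $W(g)z$ depends only on the projection of $g$ onto it. The determinant in the next lemma is the one familiar from the Kac–Rice formula; see Asgari et al. (2025) for its use with independent samples.

**Lemma 3.** *Let $\mathcal G$ be the $\sigma$-field generated by a random vector. Let $z$ and $J$ be $\mathcal G$-measurable, with $J$ as in Lemma 2 and $|z|\lesssim\Lambda\sqrt N$. Suppose that, given $\mathcal G$, the law of $g$ has density proportional to $\det(I+W(g)J)$ with respect to $\mathsf N(\mu,\Pi)$, where $\mu\in E_z$, $0\preceq\Pi\preceq I$, and $\Pi$ is the identity on $E_z^\perp$.*

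*Then there is a copy $W'$ of $W$, independent of $\mathcal G$, with the following properties. Write $R=R_J(W)$, $R'=R_J(W')$, $\bar R=\mathbb E[R'\mid\mathcal G]$ and $\bar K=\mathcal S(\bar R)$.*

*(a) $\|W-W'\|_2+\|R-R'\|_2\lesssim1$.*

*(b) $\mathrm{Var}(\langle B,R'\rangle\mid\mathcal G)\lesssim\|B\|_F^2/N$ for $\mathcal G$-measurable $B$.*

*(c) $\|\mathbb E[W'R'\mid\mathcal G]-\bar K\bar R\|_F\lesssim1$.*

*(d) $\|\mathcal S(R)-\bar K\|_2+\|(\mathcal S(R)-\bar K)z\|_2\lesssim1$.*

*Proof.* Let $\Theta$ be the set of unit vectors in $\bigcup_{z'}E_{z'}$, and put $\Xi=\sup_{\theta\in\Theta}\langle\theta,g\rangle$. We first show that $\mathbb E\Xi^2\le CN$.

Each half-space $\{g:\langle\theta,g\rangle>0\}$ has the form $\{g:a^\top W(g)z'>0\}$. For fixed $g$ this is a quadratic inequality in the $2N$ parameters $(a,z')$. The family therefore has VC dimension at most $CN$ (Goldberg and Jerrum, 1995). Its $t$-packing numbers in $L^1$ of any probability measure are then at most $(C/t)^{CN}$ (Vershynin, 2018, Theorem 8.3.18). Under the Gaussian measure, the $L^1$ distance between two such half-spaces is at least $|\theta-\theta'|/\pi$. So $\Theta$ has Euclidean covering numbers at most $(C/t)^{CN}$. Dudley's entropy bound and Gaussian concentration give $\mathbb E\Xi^2\le CN$.

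Let $\nu$ be the conditional law of $g$. By Lemma 1(a),
$$|\nabla_g\log\det(I+WJ)|^2=\sum_k\mathrm{Tr}(W_kR)^2\le L^3.$$
Thus $\mathsf W_2(\nu,\mathsf N(\mu,\Pi))\le L^{3/2}$ by (G3). In particular $|\mu-\mathbb E[g\mid\mathcal G]|\le L^{3/2}$. Projecting onto $E_z$ gives $|\mu|\le\mathbb E[\Xi\mid\mathcal G]+L^{3/2}$. Moreover,
$$\mathsf W_2(\mathsf N(\mu,\Pi),\mathsf N(0,I))^2\le|\mu|^2+N.$$
Hence $\mathbb E\,\mathsf W_2(\nu,\mathsf N(0,I))^2\lesssim N$. A measurable choice of optimal couplings produces a standard Gaussian $g'$, independent of $\mathcal G$, with $\mathbb E|g-g'|^2\lesssim N$.

Set $W'=W(g')$. Lemma 1(a) and (6) give (a). Since $\partial R'/\partial g'_k=-R'W_kR'$, part (b) follows from (G1) and Lemma 1(a). Integration by parts gives $\mathbb E[W'R'\mid\mathcal G]=\mathbb E[\mathcal S(R')R'\mid\mathcal G]$. By (b) and (5), $\mathbb E[\|\mathcal S(R'-\bar R)\|_F^2\mid\mathcal G]\lesssim1/N$, which proves (c). For (d), apply $\mathcal S$ and $\mathcal L_z$ to $(R-R')+(R'-\bar R)$. Use (a) for the first term, and (b) with (5) for the second. ∎

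### A.3 Coupling solutions of the limiting equations

Call $(z,\xi,A)$ *admissible* if $z$ is square integrable, $\xi\sim\mathsf N(0,\mathcal S(\mathbb Ezz^\top))$, and $A$ is a deterministic matrix with $\mathbb Ez\xi^\top=-A\,\mathbb E\xi\xi^\top$. We do not require $z$ to be a function of $\xi$. The *field* of the triple is $\omega=\xi+\mathcal S(A)z$.

**Lemma 4.** *Any two admissible triples can be coupled so that*
$$\mathbb E\langle z-z',\,\omega-\omega'\rangle=0,\qquad\|\omega-\omega'\|_2\le2\sqrt L\,\|z-z'\|_2.$$
*If also $z=T(\omega+e)$ for a random vector $e$, and $z'=T(\omega')$, then $\|z-z'\|_2\le L\|e\|_2$.*

The fixed point used below is a matrix analogue of the overlap recursion of Bolthausen (2014).

*Proof.* Let $Q=\mathbb Ezz^\top$ and $Q'=\mathbb Ez'z'^\top$. Consider the compact convex set
$$\mathcal C=\left\{C:\begin{pmatrix}Q&C\\C^\top&Q'\end{pmatrix}\succeq0\right\}.$$
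Applying $\mathcal S$ to each block preserves positive semidefiniteness. So for $C\in\mathcal C$ we can take $(\xi,\xi')$ jointly Gaussian with $\mathbb E\xi\xi'^\top=\mathcal S(C)$. Using independent auxiliary randomness, draw $z$ from its conditional law given $\xi$, and $z'$ from its conditional law given $\xi'$.

The matrix $\mathbb Ez z'^\top$ lies in $\mathcal C$. It equals $\mathbb Ef(\xi)f'(\xi')^\top$, where $f$ and $f'$ are the two conditional means. It is continuous in $C$, because the marginals are fixed and $f,f'$ can be approximated in $L^2$ by bounded continuous functions. By Brouwer's theorem we may choose $C=\mathbb Ez z'^\top$.

Now $\xi'$ is a linear function of $\xi$ plus a centered vector independent of $(z,\xi)$. Hence $-A\xi$ is the projection of $z$ onto the linear functions of $(\xi,\xi')$. Likewise $-A'\xi'$ is the projection of $z'$. Consequently,
$$\mathbb E\langle z,\xi'\rangle=-\mathrm{Tr}(A\,\mathcal S(C))=-\mathrm{Tr}(\mathcal S(A)C)=-\mathbb E\langle z',\mathcal S(A)z\rangle.$$
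The same identity holds with the triples exchanged, and for each triple paired with itself. These four identities give the first claim.

Next, $\|\xi-\xi'\|_2^2=\mathrm{Tr}\,\mathcal S(\mathbb E(z-z')(z-z')^\top)\le L\|z-z'\|_2^2$. By Lemma 1(b) and the projection property,
$$\|\mathcal S(A)z-\mathcal S(A')z'\|_2^2\le L\sum_k\mathbb E|AW_kz-A'W_kz'|^2=L\|A\xi-A'\xi'\|_2^2\le L\|z-z'\|_2^2.$$
This proves the second claim. For the last, attach $e$ through its conditional law given $(z,\xi)$. Then (3) gives
$$L^{-1}\|z-z'\|_2^2\le-\mathbb E\langle z-z',\omega-\omega'+e\rangle=-\mathbb E\langle z-z',e\rangle.\qquad∎$$

Taking the second triple to be zero shows that $\mathbb E\langle z,\omega\rangle=0$ and $\|\omega\|_2\le2\sqrt L\|z\|_2$.

### A.4 Proof of Theorem 1

**Part (a).** Uniqueness is Lemma 4 with $e=0$. For existence, fix $\tau\in(0,1]$. Given $Q\succeq0$ and a monotone $A$, let $\xi\sim\mathsf N(0,\mathcal S(Q))$ be independent of $\zeta$, and set
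$$\eta=\xi+\tau\zeta,\qquad z=T_{\mathcal S(A)}(\eta),\qquad\Phi(Q,A)=\big(\mathbb Ezz^\top,\ -\mathbb E\nabla T_{\mathcal S(A)}(\eta)\big).$$
The second component is monotone with norm at most $L$. It equals $-\mathbb E[z\eta^\top](\mathcal S(Q)+\tau^2I)^{-1}$. So $\Phi$ is a continuous map of a closed convex cone into itself.

Suppose that $(Q,A)=t\,\Phi(Q,A)$ for some $t\in(0,1]$. Then $(z,\xi,A/t)$ is admissible for $t\mathcal S$, and $z=T(\omega+\tau\zeta)$. With $z_0=T(0)$, inequality (3) and $\mathbb E\langle z,\omega\rangle=0$ give
$$L^{-1}\|z-z_0\|_2^2\le-\mathbb E\langle z-z_0,\omega+\tau\zeta\rangle\le2\sqrt L\,|z_0|\,\|z\|_2+\sqrt N\,\|z-z_0\|_2.$$
Thus $\mathrm{Tr}\,Q\lesssim N$, uniformly in $t$ and $\tau$. Schaefer's theorem gives a fixed point of $\Phi$. Let $\tau\to0$ along a subsequence on which the fixed points converge. The identities $Q=\mathbb Ezz^\top$ and $A\,\mathcal S(Q)=-\mathbb Ez\xi^\top$ pass to the limit, which yields (4).

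For this solution $\|\mathcal S(Q)\|+\|\mathcal S(A)\|\lesssim1$. Hence $(z_*,x_*)$ is a function of a standard Gaussian vector with Lipschitz constant $\lesssim1$.

**Part (b).** Put $\tau=N^{-1/8}$ and take $\zeta$ independent of $g$. Define
$$z=T(x),\qquad x=Wz+\tau\zeta.$$
Lemma 2 gives
$$|z-\hat z|+|x-W\hat z|\lesssim\Lambda^2N^{3/8}.\tag{7}$$
By (3) and antisymmetry, $|z-z_0|\le L|Wz_0+\tau\zeta|$, so $|z|\lesssim\Lambda\sqrt N$.

*Step 1: conditioning.* For fixed $g$, the map $x\mapsto\tau\zeta=x-WT(x)$ is a bi-Lipschitz bijection. With $J=-\nabla T(x)$, the pair $(g,x)$ therefore has density proportional to
$$\exp\Big(-\frac{|g|^2}2-\frac{|x-W(g)T(x)|^2}{2\tau^2}\Big)\det(I+W(g)J).$$
For fixed $x$, the second term in the exponent is a concave quadratic function of the projection of $g$ onto $E_z$. So Lemma 3 applies with $\mathcal G=\sigma(x)$. Almost surely,
$$\partial_{g_k}z=-RW_kz,\qquad\nabla_\zeta z=-\tau R,\qquad\sum_kW_k\,\partial_{g_k}z=\mathcal S(R)z.\tag{8}$$
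By Lemma 1(a), the full Jacobian of $z$ has operator norm $\lesssim\Lambda$.

*Step 2: concentration.* Define
$$z^\circ=z-\mathbb Ez,\quad K=\mathcal S(\mathbb ER),\quad\Gamma_z=\mathcal S(zz^\top)+\tau^2I,\quad\Gamma=\mathbb E\Gamma_z,\quad e_1=(\mathcal S(R)-K)z.$$
From (G1) and Lemma 1,
$$\|\mathrm{Cov}(z)\|\lesssim1,\qquad\|\Gamma_z\|\lesssim\Lambda^2,\qquad\|\Gamma_z-\Gamma\|_2\lesssim1.\tag{9}$$
For the last bound, note that the derivative of $z\mapsto\mathcal S(zz^\top)$ is a sum of two contractions from Lemma 1(c).

Let $\|B\|_F=1$. Applying (G2) in the variable $\zeta$ to $U=B^\top z^\circ$ gives
$$\mathbb E\big(\langle B\zeta,z^\circ\rangle+\tau\langle B,R\rangle\big)^2\lesssim1.$$
By (G1), $\mathrm{Var}\langle B\zeta,z^\circ\rangle\lesssim\mathbb E|B^\top z^\circ|^2+\mathbb E\Lambda^2|B\zeta|^2\lesssim1$. It follows that $\mathrm{Var}\langle B,R\rangle\lesssim\tau^{-2}$, and (5) gives $\|\mathcal S(R)-K\|_2\lesssim\tau^{-1}$. Lemma 3(d) then gives $\|\bar K-K\|_2\lesssim\tau^{-1}$. Together with Lemma 3(a) and (c), this yields
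$$\big\|\mathbb E[(W-K)R\mid x]\big\|_2\lesssim\tau^{-1}.\tag{10}$$

To bound $e_1$, put $R^\circ=R-\mathbb ER$ and $\mathcal A_z=\mathcal L_z^*\mathcal L_z$, so that $|e_1|^2=\langle R^\circ,\mathcal A_zR^\circ\rangle$. Let $(\mathsf e_i)$ be the standard basis. Lemma 1(c) gives $\mathrm{Tr}\,\mathbb E\mathcal A_z\lesssim1$ and $\sum_i\|\mathcal L_{\mathsf e_i}^*a\|_F^2\le L^2|a|^2/N$ for every vector $a$. Hence
$$\sum_i\|\partial_{z_i}\mathcal A_z\|_{\rm HS}^2\le4\sum_i\|\mathcal L_{\mathsf e_i}^*\mathcal L_z\|_{\rm HS}^2\le\frac{4L^2}N\|\mathcal L_z\|_{\rm HS}^2\lesssim\frac{\Lambda^2}N.$$
By (G1), $\mathbb E\|\mathcal A_z-\mathbb E\mathcal A_z\|_{\rm HS}\lesssim N^{-1/2}$. Since $\|R^\circ\|_F^2\le4L^2N$,
$$\|e_1\|_2^2\le\mathbb E\langle R^\circ,(\mathbb E\mathcal A_z)R^\circ\rangle+4L^2N\,\mathbb E\|\mathcal A_z-\mathbb E\mathcal A_z\|_{\rm HS}\lesssim\tau^{-2}+\sqrt N\lesssim\sqrt N.\tag{11}$$

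*Step 3: Gaussian approximation.* Let $\eta=x-Kz$, which is a function of $x$. By (8),
$$\partial_{g_k}\eta=(I-(W-K)R)W_kz,\qquad\nabla_\zeta\eta=\tau(I-(W-K)R).$$
Let $\varphi$ be a smooth vector field with bounded derivative. Integrating by parts in $\mathbb E\langle x,\varphi(\eta)\rangle$ gives
$$\mathbb E\langle\eta,\varphi(\eta)\rangle=\mathbb E\langle e_1,\varphi(\eta)\rangle+\mathbb E\,\mathrm{Tr}\big(\nabla\varphi(\eta)(\Gamma+E_2)\big),$$
where
$$E_2=\Gamma_z-\Gamma-\mathbb E[(W-K)R\mid x]\,\Gamma_z.$$
The same identity holds for $\tilde\eta=\Gamma^{-1/2}\eta$, with $I$ in place of $\Gamma$ and with errors $\tilde e_1=\Gamma^{-1/2}e_1$ and $\tilde E_2=\Gamma^{-1/2}E_2\Gamma^{-1/2}$. Since $\Gamma\succeq\tau^2I$, the bounds (9)–(11) give
$$\|\tilde e_1\|_2+\|\tilde E_2\|_2\lesssim\tau^{-1}N^{1/4}+\tau^{-3}\lesssim N^{3/8}.$$

We now follow the Stein-kernel argument of Ledoux et al. (2015), keeping the extra term $\tilde e_1$. Let $\eta_t=e^{-t}\tilde\eta+s\gamma'$, where $s=(1-e^{-2t})^{1/2}$ and $\gamma'$ is an independent standard Gaussian vector. The identity above and integration by parts in $\gamma'$ give
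$$\mathbb E\big[\langle\eta_t,\varphi(\eta_t)\rangle-\operatorname{div}\varphi(\eta_t)\big]=\mathbb E\big\langle e^{-t}\tilde e_1+e^{-2t}s^{-1}\tilde E_2^\top\gamma',\ \varphi(\eta_t)\big\rangle.$$
The left side pairs $\varphi$ with the relative score of $\eta_t$. So $I_t^{1/2}\le e^{-t}\|\tilde e_1\|_2+e^{-2t}s^{-1}\|\tilde E_2\|_2$. Both weights integrate to one. By (G4), an extension of the probability space carries a standard Gaussian vector $\gamma$ with
$$\|\tilde\eta-\gamma\|_2\lesssim N^{3/8}.\tag{12}$$

*Step 4: an admissible triple.* Put $\Gamma_0=\mathcal S(\mathbb Ezz^\top)$, $\xi=\Gamma_0^{1/2}\gamma$ and $A=-\mathbb E[z\xi^\top]\Gamma_0^\dagger$, where $\dagger$ denotes the pseudoinverse. Then $(z,\xi,A)$ is admissible. Since $\|\Gamma^{1/2}-\Gamma_0^{1/2}\|\le\tau$, (12) gives $\|\eta-\xi\|_2\lesssim N^{3/8}$.

Another integration by parts using (8) gives
$$\mathbb E[z^\circ\eta^\top]=-\mathbb E[R\,\Gamma_z]+\mathbb E[z^\circ e_1^\top].$$
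By (9), $\|\mathbb E[z^\circ f^\top]\|_F\lesssim\|f\|_2$ for every random vector $f$. Multiply the last display on the right by $\Gamma^{-1/2}$, and use (9), (11) and (12). The result is
$$\big\|\mathbb E[z\gamma^\top]+(\mathbb ER)\Gamma_0^{1/2}\big\|_F\lesssim N^{3/8}.$$
Multiplying on the right by the projection onto the range of $\Gamma_0$ gives $\|(A-\mathbb ER)\Gamma_0^{1/2}\|_F\lesssim N^{3/8}$. By Lemma 1(b),
$$\|(\mathcal S(A)-K)z\|_2^2\le L\,\|(A-\mathbb ER)\Gamma_0^{1/2}\|_F^2\lesssim N^{3/4}.$$
Therefore $x=\eta+Kz=\omega+e$, where $\omega$ is the field of $(z,\xi,A)$ and $\|e\|_2\lesssim N^{3/8}$.

Apply Lemma 4 to this triple and a solution of (4), attaching the remaining variables through their conditional law given $(z,\xi)$. This gives $\|z-z_*\|_2+\|x-x_*\|_2\lesssim N^{3/8}$, and (7) completes the proof of (b).

Finally, A1–A5 imply the hypotheses of the theorem, with $L$ replaced by a fixed power of $L$. ∎

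### A.5 Proofs of Corollaries 1 and 2

*Corollary 1.* Adding the quadratic term changes the min–max value by $\lesssim n^{1-c}$. The regularized saddle point solves $\hat z=T(W\hat z)$, with $W$ as in (2). Its value is $\psi(\hat z)+\langle\hat b,(W\hat z)_1\rangle$, up to the same error.

Theorem 1 applies with $L$ replaced by $L^Cn^c$. By part (b) and the Cauchy–Schwarz inequality, replacing $(\hat z,W\hat z)$ with $(z_*,x_*)$ costs $\lesssim n^{7/8+Cc}$ in mean. By (G1), the resulting quantity has standard deviation $\lesssim n^{1/2+Cc}$. Choose $c$ with $Cc-1/8\le-c$. ∎

*Corollary 2.* Take $\hat z=(\hat\beta^+,X\hat\beta-y)$, and build $W$ from $Z$ as in (2). The corresponding map is
$$T(x_1,x_2)=\big(\nabla H^*(-x_{1,1:p})^+,\ -x_2\big).\tag{13}$$
We have $\mathcal S(\mathrm{diag}(A,B))=\mathrm{diag}(\mathcal S_{\rm c}(B),\mathcal S_{\rm r}(A))$.

Suppose both inputs of $\Phi$ are symmetric and block diagonal. Then the second block of $z$ is centered, linear in the Gaussian field, and independent of the first block. The derivative of each block is symmetric. So $\Phi$ preserves this class, and the existence proof can be run inside it. The lower block of the response matrix is $B=(I+\mathcal S_{\rm r}(A))^{-1}$, and $u_*=-B\xi_2$ with $\xi_2\sim\mathsf N(0,\Gamma)$. These are the stated equations. Conversely, every solution of the stated equations solves (4).

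The risk is $n^{-1}\langle\hat\beta^+,\mathcal S_{\rm c}(I)\hat\beta^+\rangle$. Both it and the training error are normalized quadratic forms in $\hat z$ whose matrices have norm $\lesssim1$. Theorem 1(b), the Cauchy–Schwarz inequality and (G1) finish the proof. ∎

### A.6 Proof of Theorem 2

Use (13), and write $h=\hat\beta^+$, $u=Zh=X\hat\beta-y$ and $z=(h,u)$. By A7 we can take $g\mapsto Z=\sum_kg_kZ_k$ to be a linear bijection. As before, $|z|\lesssim\Lambda\sqrt n$.

*Step 1: conditioning.* The map $(X,y)\mapsto(X,u)$ is a locally bi-Lipschitz bijection, with inverse given by $y=X\nabla H^*(-X^\top u)-u$. Hence $(X,u)$ has a density, and so does $q=X^\top u$. Thus $J_1=\nabla^2H^*(-q)$ exists almost surely; compare Bellec (2026) for independent samples.

If $\phi$ is the Gaussian density of $(X,y)$, then $(X,u)$ has density
$$\phi(X,X\hat\beta-u)\,\det(I+XJ_1X^\top).$$
With $J=\mathrm{diag}(J_1,0,I_n)$, the determinant equals $\det(I+WJ)$. Let $\mathcal G=\sigma(u,q)$, which determines $z$ and $J$. Given $u$, the vector $q$ is linear in $X$. So the law of $g$ given $\mathcal G$ is the standard Gaussian conditioned on the affine space
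$$\{g:\ Z(g)h=u,\ X(g)^\top u=q\},$$
reweighted by this determinant. The normal space of this affine space lies in $E_z$. Hence Lemma 3 applies, and the formulas in (8) for derivatives in $g$ hold.

The lower right block of $R$ is $V=(I+XJ_1X^\top)^{-1}$, so
$$(1+L\Lambda^2)^{-1}I\preceq V\preceq I.\tag{14}$$
Let $V'$ and $\bar V$ be the same blocks of $R'$ and $\bar R$. Replacing $W'$ by $-W'$ transposes $R'$, and also changes the sign of its off-diagonal blocks. Thus $\bar R=\mathrm{diag}(\bar A,\bar V)$ is symmetric and positive semidefinite. The last row and column of $\bar A$ vanish.

Define $M_*=I+\mathcal S_{\rm r}(\bar A)$. This matrix is $\mathcal G$-measurable, with $M_*\succeq I$ and $\|M_*\|\lesssim1$. Take conditional expectations in the lower right block of $R'=J(I-W'R')$. Lemma 3(c) gives
$$\|M_*\bar V-I\|_F\lesssim1.\tag{15}$$
Replacing $Z$ by $-Z$ fixes $h$ and changes the sign of $u$. So $\mathbb Eu=0$, and (G1) gives $\|\mathbb Euu^\top\|\lesssim1$.

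*Step 2: the ideal correction.* We claim that
$$\mathbb E\,\big|\,|M_*u|^2-n\,\mathsf{Risk}\,\big|\lesssim\sqrt n.\tag{16}$$
The argument is a matrix version of the Stein identities of Bellec (2023).

For a fixed $n\times n$ matrix $B$, put $U_k=\langle Z_kh,Bu\rangle$. Define a random matrix $Y$ by $\langle B,Y\rangle=\langle g,U\rangle-\operatorname{div}U$. By (8),
$$\langle B,Y\rangle=\big\langle u+(\mathcal S(R)z)_2,\,Bu\big\rangle-\mathrm{Tr}\big(\mathrm{diag}(0,B)\,R\,\mathcal S(zz^\top)\big),\tag{17}$$
where the subscript $2$ selects the last $n$ coordinates. Definition 1 gives
$$|U|^2+\|\nabla U\|_F^2\lesssim\frac1n\Big(|h|^2|Bu|^2+\|\nabla h\|_F^2|Bu|^2+|h|^2\|B\nabla u\|_F^2\Big)\lesssim\Lambda^4\big(|Bu|^2+\|B\|_F^2\big).$$
By (G2), $\mathbb E\langle B,Y\rangle^2\lesssim\|B\|_F^2$. Since $\mathcal S_{\rm c}$ is a block of $\mathcal S$, (5) gives $\|\mathcal S_{\rm c}(Y)\|_2\lesssim1$. This allows us to test $Y$ against the random matrix $M_*$:
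$$\mathbb E|\langle M_*,Y\rangle|\le\mathbb E|\mathrm{Tr}\,Y|+\mathbb E\big[\|\bar A\|_F\|\mathcal S_{\rm c}(Y)\|_F\big]\lesssim\sqrt n.$$

Now put $B=M_*$ in (17). Each of the following replacements costs $\lesssim\sqrt n$ in mean. By Lemma 3(d), the first term becomes $|M_*u|^2$. By Lemma 3(a) and (b), we may replace $R$ with $\bar R$ in the trace, which becomes $\mathrm{Tr}(M_*\bar V\mathcal S_{\rm r}(hh^\top))$. By (15), this becomes $\mathrm{Tr}\,\mathcal S_{\rm r}(hh^\top)=n\,\mathsf{Risk}$. This proves (16).

*Step 3: the estimated correction.* By (15), Lemma 3(a) and (b), and (5),
$$\|\mathsf P(I-VM_*)\|_2^2\lesssim1+D/n.$$
Diagonalizing $\bar A$ and using A8 gives some $M_0\in\mathcal K$ with $\|M_*-M_0\|\lesssim\varepsilon$. The first-order condition for $\hat M$ is $\mathsf P(V\hat M)=I$. For $\delta=\hat M-M_0$ it implies $\mathrm{Tr}(\delta V\delta)=\langle\delta,I-VM_0\rangle$. By (14),
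$$\|\delta\|_2\lesssim\sqrt{1+D/n}+\varepsilon\sqrt n.$$

Consider the seminorm $\rho(a)=\sup\{|Ma|:M\in\mathcal K,\ \|M\|_F\le1\}$. The vector $u$ is centered and $\|\nabla u\|\lesssim\Lambda$. Pisier's inequality in (G1) and Jensen's inequality give $\mathbb E\rho(u)^2\lesssim w$. Moreover,
$$|(\hat M-M_*)u|\le\|\delta\|_F\,\rho(u)+\|M_0-M_*\|\,|u|.$$
Since $|M_*u|\lesssim\Lambda\sqrt n$, we also have
$$\min\Big\{1,\ \tfrac1n\big|\,|\hat Mu|^2-|M_*u|^2\big|\Big\}\lesssim\Lambda\,|(\hat M-M_*)u|/\sqrt n.\tag{18}$$
The Cauchy–Schwarz inequality, (16) and $w\ge1$ now give the first bound of the theorem.

*Step 4: spaces closed under squaring.* Such a space contains $MM'+M'M$ whenever it contains $M$ and $M'$. It therefore contains the spectral projections of its members, and their inverses when these exist. Testing against the spectral projections of $\mathsf P(V)$ shows that $\mathsf P(V)$ also satisfies (14). Its inverse satisfies the first-order condition, so $\hat M=\mathsf P(V)^{-1}$.

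When $\varepsilon=0$ we have $M_*^{-1}\in\mathcal K$, and so
$$\hat M-M_*=\hat M\,\big(E+\mathsf P(\bar V-V')\big)\,M_*,\qquad E=\mathsf P(M_*^{-1}-\bar V+V'-V).$$
By (15) and Lemma 3(a), $\|E\|_2\lesssim1$. Writing $EM_*=(EM_*+M_*E)-M_*E$ gives
$$|EM_*u|\le3\|M_*\|\,\|E\|_F\,\rho(u).$$
Let $(M_a)$ be an orthonormal basis of $\mathcal K$. By Lemma 3(b) and (5),
$$\mathbb E\big[|\mathsf P(\bar V-V')M_*u|^2\mid\mathcal G\big]\lesssim\frac1n\sum_a|M_aM_*u|^2\lesssim\frac{|u|^2}n\Big\|\sum_aM_a^2\Big\|.$$
Since $\rho(\gamma)^2=\|\sum_aM_a\gamma\gamma^\top M_a\|$, Jensen's inequality gives $\|\sum_aM_a^2\|\le w$. The improved bound follows from (16) and (18). ∎

### A.7 Proof of Theorem 3

Let $m=\lceil cn\rceil$. Take independent matrices $G_1,G_2,G_3$ of sizes $m\times n$, $n\times n$ and $(n-m)\times n$, with i.i.d. $\mathsf N(0,1/n)$ entries. Let $y\sim\mathsf N(0,I_n)$ be independent of them, and set
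$$X=\begin{pmatrix}G_1G_2\\G_3\end{pmatrix}.$$
Given $G_1$, the data are Gaussian with dependent samples and isotropic features. Given $G_2$, they are Gaussian with independent samples and correlated features. With probability tending to one, $\|G_j\|^2\le5$ for each $j$, and then both conditional laws satisfy A6–A8 with $L=5$ and $\varepsilon=0$.

Let $\mathsf{Risk}_1$ and $\mathsf{Risk}_2$ be the risks of $\hat\beta$ under the two conditional laws. Computing $\mathbb E[X^\top X\mid G_j]$ gives
$$\mathsf{Risk}_2-\mathsf{Risk}_1=\frac cn\big(|G_2\hat\beta|^2-|\hat\beta|^2\big)+o_P(1).$$
Write $X^\top y=G_2^\top a_1+a_3$, where $a_1=G_1^\top y_{1:m}$ and $a_3=G_3^\top y_{m+1:n}$. These two vectors are isotropic and independent of each other and of $G_2$. They satisfy $|a_1|^2/n\to c$ and $|a_3|^2/n\to1-c$. Since $n^{-1}\mathrm{Tr}(G_2G_2^\top)\to1$ and $n^{-1}\mathrm{Tr}((G_2G_2^\top)^2)\to2$, we have in probability
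$$|X^\top y|^2/n\to1,\qquad|G_2X^\top y|^2/n\to1+c.$$
Also $|\lambda\hat\beta-X^\top y|\le\lambda^{-1}\|X\|^2|X^\top y|$. For $\lambda\ge1$, therefore,
$$\mathsf{Risk}_2-\mathsf{Risk}_1\ge c^2\lambda^{-2}-C\lambda^{-3}-o_P(1).$$
Choose $\lambda$ large and put $a=c^2/(4\lambda^2)$. With probability tending to one, any estimator is at distance at least $a$ from one of the two risks. So for one index $j$ it misses $\mathsf{Risk}_j$ with probability at least $\frac12-o(1)$. The same then holds for some fixed value of $G_j$ that satisfies the assumptions. ∎

## B Miscellaneous Details

### B.1 The entries of the table

For multiples of the identity, $w=1$. For block diagonal matrices, $\rho(\gamma)^2$ is at most the largest squared norm of a block of $\gamma$, so $w\le C(m+\log n)$. Both spaces are closed under squaring.

In general, $\rho(\gamma)$ is the operator norm of the Gaussian matrix $\mathsf M$ with columns $M_a\gamma$. It satisfies $\mathbb E\,\mathsf M\mathsf M^\top=\sum_aM_a^2$ and $\mathbb E\,\mathsf M^\top\mathsf M=I$. The second-moment bound for matrix Gaussian series (Tropp, 2015, Section 4.1) gives
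$$w\le C\max\Big\{1,\Big\|\sum_aM_a^2\Big\|\Big\}\log(n+D).$$
For Toeplitz matrices, $D=n$, and the normalized basis element at lag $k$ has squared operator norm at most $2/(n-k)$. Hence $w\le C\log^2n$. For a dependency graph, $D\le n(1+\Delta)$ and $\sum_aM_a^2\preceq(1+\Delta)I$.

### B.2 Tuning

Divide the objective by $\lambda$ and compare the optimality conditions at two values. This gives
$$|\hat\beta_\lambda-\hat\beta_{\lambda'}|\le C\,|\lambda-\lambda'|\,|X^\top(y-X\hat\beta_\lambda)|,$$
where $C$ depends on $L$ and the interval. So the risk is Lipschitz in $\lambda$ with constant $O_P(1)$. On a uniform grid of $k$ points with $kr_n\to0$, Theorem 2 bounds the largest estimation error by $O_P(kr_n)$. The excess risk of the selected value is then $O_P(kr_n+1/k)$. Taking $k=\lceil r_n^{-1/2}\rceil$ gives Remark 5.
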